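\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PV}{\mathrm{P.V.}\!}
\newcommand{\jx}{\langle x\rangle}

\title{\bf A short proof of the propagation dichotomy for\\ porous medium equations with fractional pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonnegative solutions in $\RN$ of
$$
\partial_t u=\nabla\cdot(u^{m-1}\nabla p),\qquad p=(-\Delta)^{-s}u,\qquad m>1,\quad 0<s<1.
$$
Stan, del Teso and V\'azquez showed that the speed of propagation is finite for $m\ge2$ and, when $N=1$, infinite for $m<2$. We give short proofs of both statements. The first follows from one pointwise inequality, the same for all $s$. The second follows from one entropy inequality, without viscosity solutions, comparison principles or barriers. It holds in every dimension and shows that the positivity set has infinite measure at each positive time.

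\medskip
\noindent\textbf{R\'esum\'e.} \textbf{Une preuve courte de la dichotomie de propagation pour les milieux poreux \`a pression fractionnaire.} Nous red\'emontrons que la propagation est finie pour $m\ge2$ et infinie pour $1<m<2$. Le second r\'esultat est obtenu en toute dimension.
\end{abstract}

\noindent\textbf{Version fran\c{c}aise abr\'eg\'ee}

Pour $m\ge 2$, nous regroupons les deux termes non locaux de l'\'equation en une seule int\'egrale. Au point de contact avec une parabole, une in\'egalit\'e \'el\'ementaire permet de la majorer. Pour $1<m<2$, nous consid\'erons la masse situ\'ee sous un petit niveau $k$. Elle est au plus d'ordre $k$ si l'ensemble de positivit\'e est de mesure finie. Or elle cro\^{\i}t \`a un taux d'ordre au moins $k^{m-1}$, d'o\`u une contradiction lorsque $k\to0$.

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{model}
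\partial_t u=\nabla\cdot(u^{m-1}\nabla p),\qquad p=\KK u=(-\Delta)^{-s}u,\qquad u(\cdot,0)=u_0,
\end{equation}
in $Q_T=\RN\times(0,T)$, where $N\ge1$, $m>1$, $0<s<1$ and $T>0$ is arbitrary. The datum $u_0\ge0$ is bounded, integrable and nontrivial. We write $L=\|u_0\|_\infty$ and $M=\|u_0\|_1>0$.

Caffarelli and V\'azquez \cite{CV} proved that compact support is preserved when $m=2$. The main theorem of Stan, del Teso and V\'azquez \cite[Theorem 3]{STV1} says that this remains true for $m>2$, and that it fails at every positive time if $1<m<2$, $N=1$ and $s<1/2$. The details are in \cite{STV2,STV3}, where the restriction on $s$ is also removed.

Their proof of finite propagation follows \cite{CV} and examines a first contact with a parabola. The singular integrals are cut into several pieces, contact at the edge of the parabola is excluded separately, and the ranges $s<1/2$ and $s\ge1/2$ need different arguments. Imbert \cite{Imbert} gave a concise version of the method for a related equation, still with two cases and an iteration in time. We keep the parabola, and we keep the idea of \cite{CV,Imbert} that $\Delta p$ compensates the bad part of $\nabla p$. The simplification is that the whole compensation is a pointwise inequality for a single integrand (Lemma \ref{contact}).

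Their proof of infinite propagation integrates the equation in $x$, which requires $N=1$. It then uses a theory of viscosity solutions, a comparison principle and a specially built subsolution. Chodron de Courcel \cite{CdC} treats the torus in any dimension by bounding $\min u$ from below, a quantity that gives no information in $\RN$. We use instead a smoothed Kruzhkov entropy $(u-k)_+$. The sign of its dissipation gives the maximum principle, as in \cite[Section 3]{CdC}. Our observation is that the \emph{size} of the dissipation as $k\to0$ gives infinite propagation (Lemma \ref{level}). Two other arguments are related. The size of the support is studied by rearrangement in \cite{CE}, for the Coulomb kernel on the torus. The positivity proof of \cite{PQRV}, for a different fractional equation, also combines a retention property with the nonlocality of the operator.

\section{Main results}

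The theorem of \cite{STV1} is about solutions obtained by approximation, so we begin by fixing this class. For $\delta,\mu\in(0,1)$ consider
\begin{equation}\label{approx}
U_t=\delta\Delta U+\nabla\cdot\big((U+\mu)^{m-1}\nabla p\big),\qquad p=\KK U,\qquad\text{in }Q_T.
\end{equation}

\begin{defn}\label{def}
An \emph{approximate solution} is a distributional solution $U\in C([0,T];L^2)\cap L^2(0,T;H^1)$ of \eqref{approx} such that $0\le U\le L$ and $\int U(t)\le\int U(0)\le M+1$.

A \emph{constructed solution} of \eqref{model} is a weakly continuous map $u:[0,T]\to L^2(\RN)$ which is the limit a.e.\ in $Q_T$ of approximate solutions $U_n$, with $\delta_n,\mu_n\to0$ and $U_n(0)\to u_0$ in $L^1$. If $u_0$ has compact support, the $U_n(0)$ are taken to vanish outside a fixed ball $B_{R_0}$.
\end{defn}

The weak solutions of \cite{STV1,STV2,STV3} are of this kind. Their scheme also smooths the kernel and works in a ball, but these two modifications are removed first, which leaves \eqref{approx}. The remaining limits $\mu\to0$ and $\delta\to0$ give $U_n$ by a diagonal choice. We do not reprove existence: our result applies to every such limit.

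\begin{thm}\label{main}
Let $N\ge1$, $0<s<1$, and let $u$ be a constructed solution of \eqref{model}.
\begin{enumerate}
\item[(a)] \textbf{(Finite speed of propagation)} If $m\ge2$ and $u_0$ has compact support, there is $c=c(N,s,m,L,M)$ such that, for every $t\in(0,T]$,
$$
u(x,t)\le\big(R_0+\sqrt L+ct-|x|\big)_+^2\qquad\text{for a.e. }x.
$$
\item[(b)] \textbf{(Infinite speed of propagation)} If $1<m<2$, then for every $t\in(0,T]$ and $R>0$ the set $\{x:|x|\ge R,\ u(x,t)>0\}$ has infinite measure.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks.} (i) Theorem \ref{main} contains \cite[Theorem 3]{STV1}. To our knowledge, part (b) is new in $\RN$ for $N\ge2$.

\noindent(ii) Like the earlier proofs, ours uses smoothness of the approximations and conservation of mass. Both are proved in the Appendix, so no lemma of \cite{CV,STV1,STV2,STV3} is needed.

\section{The approximate problem}

Put $\alpha=1-s$, and let $J(z)=c_{N,\alpha}|z|^{-N-2\alpha}$ be the kernel of $(-\Delta)^\alpha$. The Riesz kernel has gradient $-zJ(z)/(2\alpha)$. Hence, for $w\in L^1\cap C_b^2$, $p=\KK w$ and any $\rho>0$,
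\begin{equation}\label{kernels}
\begin{aligned}
\Delta p(x)&=\PV\int\big(w(x+z)-w(x)\big)J(z)\,dz,\\
2\alpha\nabla p(x)&=\int_{|z|<\rho}\big(w(x+z)-w(x)\big)\,zJ(z)\,dz+\int_{|z|>\rho}w(x+z)\,zJ(z)\,dz.
\end{aligned}
\end{equation}
For $N=1$ and $s\ge1/2$, the second formula is the usual meaning of $\nabla\KK w$.

\begin{pro}\label{basic}
\emph{(i) \textbf{(Regularity)}} On each strip $\RN\times[\tau,T]$ with $\tau>0$, an approximate solution is classical, has bounded space derivatives, and tends to $0$ uniformly as $|x|\to\infty$. Moreover $\|U(t)-e^{\delta t\Delta}U(0)\|_\infty\to0$ as $t\to0$.

\noindent\emph{(ii) \textbf{(Conservation of mass)}} If $1<m<2$, a constructed solution satisfies $\int u(t)=M$ for all $t$.
\end{pro}

Let $F$ be smooth and convex on $[0,\infty)$ and vanish near $0$. Set
$$
G(r)=\int_0^rF''(\sigma)(\sigma+\mu)^{m-1}d\sigma,\qquad
\EE(v,w)=\frac12\iint\big(v(x)-v(y)\big)\big(w(x)-w(y)\big)J(x-y)\,dx\,dy.
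$$
By (i), $F'(U)$ and $G(U)$ have compact support in $x$. Multiplying \eqref{approx} by $F'(U)$ gives
$$
\frac{d}{dt}\int F(U)=-\delta\int F''(U)|\nabla U|^2-\int\nabla G(U)\cdot\nabla p\le\int G(U)\Delta p=-\EE(G(U),U).
$$
We thus have the entropy inequality
\begin{equation}\label{entropy}
\int F(U(t))+\int_\tau^t\EE(G(U),U)\,d\sigma\le\int F(U(\tau)),\qquad0<\tau<t\le T.
\end{equation}
The integrand of $\EE(G(U),U)$ is nonnegative, because $G$ is nondecreasing.

\section{Finite propagation for $m\in[2,\infty)$}\label{secfinite}

In nondivergence form, \eqref{approx} reads
\begin{equation}\label{nondiv}
U_t=\delta\Delta U+a^{m-2}\big[a\Delta p+(m-1)\,q\cdot\nabla p\big],\qquad a=U+\mu,\quad q=\nabla U.
\end{equation}
We estimate the bracket as a whole.

\begin{lem}\label{contact}
Let $0\le w\in L^1\cap C_b^2$ and $p=\KK w$. Suppose that, at some point $x$,
$$
w(x)\le a\qquad\text{and}\qquad w(x+z)\le w(x)+q\cdot z+|z|^2\quad\text{for }|z|<1.
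$$
Then, with $C=C(N,s,m)$,
$$
a\Delta p(x)+(m-1)\,q\cdot\nabla p(x)\le C\,(1+\|w\|_1)\big(a+|q|+|q|^2\big).
$$
\end{lem}

\begin{proof}
Write $\lambda=(m-1)/(2\alpha)$, $D=w(x+z)-w(x)$, $\ell=q\cdot z$ and $\omega=a+\lambda\ell$. By \eqref{kernels}, the left-hand side is at most
\begin{equation}\label{split}
\PV\int_{|z|<\rho}D\,\omega\,J\,dz+\int_{|z|>\rho}\big(a+\lambda|q||z|\big)\,w(x+z)\,J\,dz.
\end{equation}
Take $\rho=1$. The second integral is at most $C\|w\|_1(a+|q|)$. In the first one we have $-a\le D\le\ell+|z|^2$. If $\omega\ge0$, the upper bound for $D$ gives
$$
D\omega\le a\ell+\lambda\ell^2+\omega|z|^2.
$$
If $\omega<0$, then $\ell<0$ and $a<\lambda|\ell|$, and the lower bound for $D$ gives
$$
D\omega\le\lambda a|\ell|=a\ell+(1+\lambda)a|\ell|\le a\ell+\lambda(1+\lambda)\ell^2.
$$
In both cases $D\omega\le a\ell+C(a+|q|+|q|^2)|z|^2$. The term $a\ell$ is odd in $z$, so it contributes nothing, and $|z|^2J$ is integrable on the unit ball.
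\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $U=U_n$, $b=R_0+\sqrt L$ and $\eta=\delta+\mu$. Fix a unit vector $\nu$ and put
$$
\Phi(x,t)=\xi^2+\eta e^{ct},\qquad\xi=(b+ct-x\cdot\nu)_+ .
$$
We claim that $U<\Phi$ for $t>0$ if $c$ is large. The function $\psi=(b-x\cdot\nu)_+^2$ satisfies $U(0)\le\psi$ and $e^{\delta t\Delta}\psi\le\psi+2\delta t$, while $\Phi\ge\psi+\eta$. By Proposition \ref{basic}(i), the claim holds for small $t$ and for large $|x|$. If it fails, there is therefore a first contact point $(x,t)$, with $t>0$.

At this point $\xi^2\le U\le L$ and $q=\nabla U=-2\xi\nu$. Since $D^2\Phi\le2I$,
$$
U(x+z,t)\le\Phi(x+z,t)\le U(x,t)+q\cdot z+|z|^2.
$$
So $\Delta U\le2N$, and Lemma \ref{contact} applies with $a=U+\mu$. We have $a\le\sqrt L\,\xi+2\eta e^{ct}$ and $|q|^2\le4\sqrt L\,\xi$. Also $a^{m-2}\le(L+1)^{m-2}$, which is the only use of $m\ge2$. Now \eqref{nondiv} yields
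$$
c\,(2\xi+\eta e^{ct})=\Phi_t\le U_t\le2N\delta+C\big(a+|q|+|q|^2\big)\le C_1(2\xi+\eta e^{ct}),
$$
where $C_1=C_1(N,s,m,L,M)$. For $c=C_1+1$ this is impossible, and the claim follows.

Since $\nu$ is arbitrary, $U_n\le(b+ct-|x|)_+^2+(\delta_n+\mu_n)e^{ct}$. Letting $n\to\infty$ gives the stated bound for a.e.\ $t$, and weak continuity extends it to every $t$.
\end{proof}

\section{Infinite propagation for $m\in(1,2)$}

The idea is to follow the mass lying below a small level $k$. It is $O(k)$ if the positivity set has finite measure, whereas the equation increases it at a rate of order at least $k^{m-1}$. For $k\ge0$ define
$$
I_k(t)=\int_{\{x:\,u(x,t)>2k\}}\int_{\{y:\,u(y,t)=0\}}u(x,t)\,J(x-y)\,dy\,dx\in[0,\infty].
$$
Then $I_k\uparrow I_0$ as $k\downarrow0$. Since $J>0$ and $\int u(t)=M>0$,
\begin{equation}\label{Izero}
I_0(t)=0\quad\text{if and only if}\quad u(\cdot,t)>0\ \text{ a.e. in }\RN.
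\end{equation}

\begin{lem}\label{level}
For a.e.\ $\tau\in(0,T)$, every $t\in(\tau,T]$ and every $k>0$,
\begin{equation}\label{key}
k\,\big|\{u(\tau)>k\}\big|+k^{m-1}\int_\tau^tI_k(\sigma)\,d\sigma\le\int\min\{u(x,t),2k\}\,dx.
\end{equation}
\end{lem}

\begin{proof}
In \eqref{entropy}, choose $F$ with $F''$ supported in $(k,2k)$ and of integral $1$. Then $0\le F'\le1$,
$$
\min\{r,k\}\le r-F(r)\le\min\{r,2k\},\qquad G=0\ \text{ on }[0,k],\qquad G\ge k^{m-1}\ \text{ on }[2k,\infty).
$$
Call a time $t$ good if $U_n(t)\to u(t)$ a.e.\ in $\RN$. Almost every time is good. At good times the convergence holds in $L^1$ by Scheff\'e's lemma, because $\limsup\int U_n(t)\le M=\int u(t)$. Hence $\int F(U_n(t))\to\int F(u(t))$.

At almost every point where $u(x,\sigma)>2k$ and $u(y,\sigma)=0$, the integrand of $\EE(G(U_n),U_n)$ has lower limit at least $k^{m-1}u(x,\sigma)J(x-y)$. The same holds with $x$ and $y$ exchanged. Fatou's lemma gives, for good times $\tau<t$,
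$$
\int F(u(t))+k^{m-1}\int_\tau^tI_k\,d\sigma\le\int F(u(\tau)).
$$
This extends to every $t>\tau$ by taking good times $t_j\uparrow t$, since the convex functional $\int F$ is weakly lower semicontinuous. As $\int u(\tau)=\int u(t)$, we may rewrite it as
$$
\int\big(u-F(u)\big)(\tau)+k^{m-1}\int_\tau^tI_k\,d\sigma\le\int\big(u-F(u)\big)(t).
$$
The bounds for $r-F(r)$ now give \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that $V=|\{u(t)>0\}|$ is finite for some $t>0$. Then the right-hand side of \eqref{key} is at most $2kV$. Thus, for a.e.\ $\tau<t$,
$$
\big|\{u(\tau)>k\}\big|\le2V\qquad\text{and}\qquad\int_\tau^tI_k\,d\sigma\le2Vk^{2-m}.
$$
Let $k\to0$. The first inequality shows that $\{u(\tau)>0\}$ has finite measure for a.e.\ $\tau<t$. Since $m<2$, the second shows that $I_0=0$ a.e.\ in $(0,t)$. Together these contradict \eqref{Izero}. So $V=\infty$, and removing a ball leaves a set of infinite measure.
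\end{proof}

\section{Comments and Open Problems}

\noindent$\bullet$ \textbf{Positivity almost everywhere.} The two methods can be combined to give more than Theorem \ref{main}: \emph{if $1<m<2$ and $u_0$ has compact support, then $u>0$ a.e.\ in $Q_T$.}

To prove this, let $\jx=(1+|x|^2)^{1/2}$, $\gamma=(N+2\alpha)/(2-m)$ and $A=(L+1)(1+R_0)^\gamma$. Repeat the contact argument of Section \ref{secfinite} with $\Phi=e^{ct}(A\jx^{-\gamma}+\mu)$. At a first contact point,
$$
\Phi\le a\le\min\{2\Phi,L+1\},\qquad|q|\le\gamma a/\jx,\qquad\Delta U\le Ca.
$$
Use \eqref{split} with $\rho=\jx/(2+\lambda\gamma)$. For $|z|<\rho$ we have $0\le\omega\le2a$ and $D\le\ell+Ca|z|^2\jx^{-2}$, so the first integral is at most $Ca^2$. The second is at most $Ca\jx^{-N-2\alpha}\le Ca^{3-m}$. Then \eqref{nondiv} gives $c\Phi\le C(a+a^m)\le C'\Phi$, which is false for large $c$. Hence $u\le Ae^{ct}\jx^{-\gamma}$, and $u(T)^{2-m}$ is integrable. By \eqref{key} and dominated convergence,
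$$
\int_\tau^TI_k\,d\sigma\le2\int\min\{u(x,T),k\}^{2-m}\,dx\to0\qquad\text{as }k\to0,
$$
and \eqref{Izero} concludes the proof.

\medskip
\noindent$\bullet$ \textbf{Pointwise bounds.} The argument does not give a matching lower bound $u(x,t)\ge c(t)\jx^{-\gamma}$. We leave this question open.

\medskip
\noindent$\bullet$ \textbf{General weak solutions.} Both proofs pass through \eqref{approx}. We do not know whether Theorem \ref{main} holds for all bounded weak solutions in several dimensions.

\section*{Appendix. Proof of Proposition \ref{basic}}

We use \eqref{kernels} with $\rho=1$, and call the two terms of $\nabla p$ its inner and outer parts. The outer kernel $h=zJ\,\mathbf 1_{|z|>1}$ is bounded and belongs to $L^r$ whenever $r(N+1-2s)>N$. Its gradient is a finite measure. For the inner part, note that $|z|^{1+\alpha}J$ is integrable on the unit ball.

\medskip
\noindent\textbf{(i)} This is a bootstrap for the heat equation, with constants depending on $\delta$ and $\mu$. Let $S(t)=e^{\delta t\Delta}$ and $g=(U+\mu)^{m-1}\nabla p$. Then
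\begin{equation}\label{duhamel}
U(t)=S(t-\tau)U(\tau)+\int_\tau^t\nabla\cdot S(t-\sigma)g(\sigma)\,d\sigma,\qquad0\le\tau<t.
\end{equation}
We first work on strips away from $t=0$. If $s>1/2$, then $|z|J$ is locally integrable and $g$ is bounded. If $s\le1/2$, suppose that $\nabla U\in L^r_{x,t}$, as is the case for $r=2$. From
$$
\|U(\cdot+z)-U\|_{r/\alpha}\le L^s|z|^\alpha\|\nabla U\|_r^\alpha
$$
and Minkowski's inequality we get $g\in L_{x,t}^{r/\alpha}$. The map from $g$ to the gradient of the integral in \eqref{duhamel} is bounded on each $L^\beta_{x,t}$, $1<\beta<\infty$ \cite[Chapter IV]{LSU}. So $\nabla U\in L_{x,t}^{r/\alpha}$, and by iteration $g\in L_{x,t}^r$ for arbitrarily large $r$. In both cases \eqref{duhamel} gives $U\in L^\infty_tC^\theta_x$ for all $\theta<1$.

Next, if $U\in L_t^\infty C_x^\theta$ with $\theta>\alpha$, then $g\in L_t^\infty C_x^{\theta-\alpha}$ by \eqref{kernels}. By \eqref{duhamel}, $U\in L_t^\infty C_x^{\theta'}$ for all $\theta'<\theta+s$. Hence all space derivatives are bounded, and the equation shows that $U_t$ is bounded and continuous. Uniform decay follows because $\nabla U$ is bounded and $\{U(t)\}$ is compact in $L^2$.

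It remains to treat $t\to0$. Let $y(t)=1+\|U(t)\|_{C^\alpha}$, so that $\|g(t)\|_\infty\le Cy(t)$. For $\tau>0$, \eqref{duhamel} gives
$$
y(t)\le C(t-\tau)^{-\alpha/2}+C\int_\tau^t(t-\sigma)^{-(1+\alpha)/2}y(\sigma)\,d\sigma,
$$
with $C$ independent of $\tau$. The finite quantity $Y=\sup_{\tau<t<t_0}(t-\tau)^{\alpha/2}y(t)$ thus satisfies $Y\le C+Ct_0^{s/2}Y$. Fixing $t_0$ small and letting $\tau\to0$, we find $\|g(t)\|_\infty\le Ct^{-\alpha/2}$ for $t<t_0$. Then \eqref{duhamel} with $\tau=0$ gives $\|U(t)-S(t)U(0)\|_\infty\le Ct^{s/2}$.

\medskip
\noindent\textbf{(ii)} Now the constants do not depend on $\delta$ and $\mu$. Put $D=U(x+z)-U(x)$ and $W=\mu+\max\{U(x),U(x+z)\}$. In \eqref{entropy}, let $F''(r)$ increase to $(r+\mu)^{m-2}$. Then $G'(r)$ increases to $(r+\mu)^{2m-3}$, while $F(r)\le Cr$ on $[0,L]$. Since $1-\theta^{2m-2}\ge\min\{1,2m-2\}(1-\theta)$ for $0\le\theta\le1$, we obtain
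$$
\int_0^T\!\!\iint W^{2m-3}D^2J(z)\,dz\,dx\,dt\le C.
$$
Test \eqref{approx} with $\phi_R=\phi(\cdot/R)$, where $\phi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. For the inner part of $\nabla p$, use Young's inequality in the form
$$
(U(x)+\mu)^{m-1}|D||z|\le W^{2m-3}D^2+W|z|^2.
$$
For the outer part, use $h\in L^{N/(N-s)}$ and $\|\nabla\phi_R\|_{N/s}=CR^{s-1}$. The result is
$$
\Big|\int\big(U(t)-U(0)\big)\phi_R\Big|\le C\delta R^{-2}+CR^{-1}(1+\mu R^N)+CR^{s-1}.
$$
Take $U=U_n$ and let $n\to\infty$. For $R\ge1$ we get $|\int(u(t)-u_0)\phi_R|\le CR^{s-1}$, first for a.e.\ $t$ and then, by weak continuity, for all $t$. Finally let $R\to\infty$. \qed

\end{document}
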